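\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\thr}{\chi^{*}_{et}}
\newcommand{\eps}{\varepsilon}

\title{Equitable total coloring with $\Delta+O(1)$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A total coloring of a graph is equitable if no color is used on two or more elements more than another. Fu conjectured in 1994 that a graph with maximum degree $\Delta$ has an equitable total $k$-coloring whenever it has a total $k$-coloring and $k\ge\Delta+2$. We prove this up to an additive constant: every graph has an equitable total $k$-coloring for all $k\ge\Delta+50$. The constant drops to $18$ if $\Delta\ge600$, and to $6$ for regular graphs of degree at least $34$.
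\end{abstract}

\maketitle

\section{Introduction}

In some timetabling problems, time slots are needed both for individual tasks and for meetings of two people, and all slots should be equally busy. Equitable total coloring describes this situation. Let $G=(V,E)$ be a finite simple graph with maximum degree $\Delta$. The \emph{total graph} $T(G)$ has vertex set $V\cup E$, and two of these \emph{elements} are joined if they are adjacent or incident in $G$. A \emph{total $k$-coloring} of $G$ is a proper $k$-coloring of $T(G)$, and $\chi''(G)$ is the least $k$ for which one exists. A coloring of $y$ objects with $k$ colors is \emph{equitable} if every color is used $\lfloor y/k\rfloor$ or $\lceil y/k\rceil$ times.

Adding a color can destroy equitable colorability. We therefore work with the \emph{equitable total threshold} $\thr(G)$, the least $k_0$ such that $G$ has an equitable total $k$-coloring for every $k\ge k_0$. The basic result on equitable coloring is the following.

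\begin{theorem}[Hajnal and Szemer\'edi \cite{HS}]\label{thm:HS}
A graph with maximum degree less than $k$ has an equitable proper $k$-coloring.
\end{theorem}

As $T(G)$ has maximum degree $2\Delta$, this gives $\thr(G)\le2\Delta+1$. The recent proof of the Chen--Lih--Wu conjecture \cite{CLW} lowers the bound to $2\Delta$ for $\Delta\ge2$. The Equitable Total Coloring Conjecture predicts that about half as many colors are enough.

\begin{conjecture}[Fu \cite{Fu}]\label{conj:Fu}
Every graph $G$ has an equitable total $k$-coloring for each $k\ge\max\{\chi''(G),\Delta+2\}$.
\end{conjecture}

Fu verified the conjecture for trees, complete bipartite graphs and several other families. Wang \cite{Wang} conjectured that an equitable total coloring with at most $\Delta+2$ colors always exists, and proved this for $\Delta\le3$. Later work deals with cubic graphs \cite{Dantas} and with particular joins and products; see \cite{KMP,MMW} for references. We know of no earlier bound better than $2\Delta$ that applies to all graphs.

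Much more is known when the class sizes are unrestricted. Molloy and Reed \cite{MR} proved that $\chi''(G)\le\Delta+10^{26}$ for large $\Delta$, and this has recently been sharpened as follows.

\begin{theorem}[Chen, Folz and Shan \cite{CFS}]\label{thm:CFS}
Every graph $G$ satisfies $\chi''(G)\le\Delta+4$. If $\Delta$ is sufficiently large, then $\chi''(G)\le\Delta+2$.
\end{theorem}

The bound $\Delta+4$ was also obtained by Uyar; see \cite{MW}. These theorems do not control the sizes of the color classes. We show that a constant number of extra colors is enough for equitable total coloring too.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with maximum degree $\Delta$. Then\\
(a) $\thr(G)\le\Delta+50$;\\
(b) $\thr(G)\le\Delta+18$ if $\Delta\ge600$.
\end{theorem}

\begin{theorem}\label{thm:dense}
If $G$ has maximum degree $\Delta$ and average degree $d>6$, then
\[
\thr(G)\le\Delta+1+\max\left\{5,\left\lceil\frac{4(\Delta+1)}{d-6}\right\rceil\right\}.
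\]
In particular, $\thr(G)\le\Delta+6$ if $G$ is regular and $\Delta\ge34$.
\end{theorem}

Since $\chi''(K_{\Delta,\Delta})=\Delta+2$, Theorem~\ref{thm:main} is best possible apart from the values of the constants. We do not prove Conjecture~\ref{conj:Fu} in full: for each graph, up to $48$ values of $k$ remain open. A constant smaller than $4$ in part (a) would also improve the general bound of Theorem~\ref{thm:CFS}.

The only results that we use without proof are Theorem~\ref{thm:HS} and Vizing's theorem \cite{Viz}, which states that every graph has a proper edge coloring with $\Delta+1$ colors.

\section{Preliminaries}

Throughout, $G$ has $n$ vertices and $m$ edges, and color classes may be empty. The set of vertices covered by a matching $M$ is $V(M)$, and $M$ \emph{avoids} a set $S$ if $V(M)\cap S=\emptyset$. A sequence of integers is \emph{balanced} if it is non-increasing and its first and last terms differ by at most one.

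\begin{observation}\label{obs:seq}
If $(y_i)$ and $(y_i')$ are balanced sequences of the same length, then any two of the numbers $y_i-y_i'$ differ by at most one. In particular, if $\sum y_i\ge\sum y_i'$, then $y_i\ge y_i'$ for all $i$.
\end{observation}

\begin{proof}
Each sequence is a constant plus the indicator function of an initial segment, and one of the two segments contains the other.
\end{proof}

The next observation is the standard alternating path argument; see de Werra \cite{dW} for part (c).

\begin{observation}\label{obs:swap}
(a) Let $A$ and $B$ be two classes of a proper coloring of a graph, with $|A|>|B|$. If $A\cup B$ induces a subgraph of maximum degree at most $2$, then $A\cup B$ can be partitioned into independent sets of sizes $|A|-1$ and $|B|+1$.\\
(b) Let $M$ and $M'$ be edge-disjoint matchings with $|M|>|M'|$. Then $M\cup M'$ can be partitioned into matchings of sizes $|M|-1$ and $|M'|+1$, the first of which covers only vertices of $V(M)$.\\
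(c) A graph with a proper edge $q$-coloring has one whose class sizes form a balanced sequence.
\end{observation}

\begin{proof}
In (a), some component is a path with one more vertex in $A$ than in $B$, and we exchange the two colors on it. In (b), some component of $M\cup M'$ is a path whose first and last edges are in $M$, and we do the same. Repeating (b) gives (c).
\end{proof}

We start from a vertex coloring and an edge coloring that may conflict with each other, as in \cite{MR}, and we hold back a few spare colors. The conflicts are removed by moving some edges to the spare colors, in such a way that none of the other classes becomes too small. Next, the surplus edges of these classes are also passed to the spare colors. Finally, each spare color is evened out with one fixed partner color. This last step is possible because the two colors together contain only an independent set of vertices.

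Let $r\ge5$ and $k\ge2r$ be integers, and let $q=k-r$. The colors $1,\ldots,q$ are \emph{main} and the colors $q+1,\ldots,k$ are \emph{spare}. The \emph{partner} of a spare color $c$ is $c-\lfloor k/2\rfloor$, which is a main color because $k\ge2r$. An integer $i$ \emph{belongs} to a main color $a$ if it is congruent modulo $k$ either to $a$ or to a spare color with partner $a$.

\begin{definition}\label{def:frame}
A \emph{frame} of $G$ consists of a proper edge coloring with classes $M_1,\ldots,M_q$, a proper vertex coloring with classes $V_1,\ldots,V_q$, and a set $L$ of $\lambda$ vertices, such that $(|M_a|)$ is balanced and, for every main color $a$,\\
(F1) $M_a$ avoids $V_a\setminus L$, and\\
(F2) $|V_a\setminus L|$ is the number of integers $i$ with $m+\lambda<i\le m+n$ that belong to $a$.\\
The \emph{load} of $a$ is $\ell_a=|V_a\cap L|$.
\end{definition}

Condition (F2) fixes in advance which classes are large on $V\setminus L$, so that they complement those on $E\cup L$. The descending-equitable colorings of Luo, Sereni, Stephens and Yu \cite{LSSY} use the same device.

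\section{Reduction lemmas for equitable total coloring}

We first remove the conflicts between a vertex coloring and an edge coloring. Let $U\subseteq V$. An oriented spanning subgraph $H$ of $G$ is \emph{$U$-sparse} if every vertex of $U$ has outdegree at most $1$ and degree at most $5$ in $H$, and every other vertex has outdegree $0$ and degree at most $4$ in $H$. Here the degree counts edges in both directions.

\begin{lemma}\label{lem:step}
Let $U$ and $S$ be disjoint sets of vertices, let $H$ be $U$-sparse, and let $M$ be a matching of $G$ with no edge in $H$. Then $E(H)\cup M$ can be partitioned into a matching $N$ and the edge set of a $(U\cup S)$-sparse graph, so that $N$ avoids $S$ and $|N|\ge|M|-|V(M)\cap S|$.
\end{lemma}

\begin{proof}
Call a vertex \emph{full} if its degree in $H$ is the largest allowed, that is, $5$ in $U$ and $4$ outside $U$. A full vertex is the head of at least four edges. For each full vertex, mark four such edges and split their tails into two pairs. All these pairs are disjoint, since outdegrees are at most $1$. Together with $M$ they form a union of two matchings on $V$, which is bipartite. Let $B$ be one side of a bipartition, and let $F_0$ be the set of marked edges with tail in $B$. Every full vertex is the head of exactly two edges of $F_0$, and every edge of $M$ contains the tail of at most one edge of $F_0$.

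For $f\in F_0$ with head $w$, let $\sigma(f)$ be the edge of $F_0$ whose tail lies on the edge of $M$ covering $w$, if these edges exist. The partial map $\sigma$ is injective on its periodic points, and it does not distinguish between two edges with the same head. Hence every full vertex $w$ is the head of an edge $f_w\in F_0$ that is not a periodic point of $\sigma$.

We now \emph{select} some of the edges $f_w$, and no other edges. The edge $f_w$ is selected if and only if
\begin{itemize}
\item[(i)] $w$ is neither in $S$ nor the tail of a selected edge, and
\item[(ii)] there is an edge $ww'\in M$ such that $w'$ is in $S$ or is the tail of a selected edge.
\end{itemize}
The only edge whose status can affect that of $f_w$ is $\sigma(f_w)$. As no $f_w$ is periodic, this recursive rule is well defined.

Let $F$ be the set of selected edges. Let $D$ be the set of edges of $M$ having an end that is in $S$ or is the tail of a selected edge, and orient each edge of $D$ away from such an end. Put
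\[
N=(M\setminus D)\cup F\qquad\text{and}\qquad H'=(H-F)+D.
\]

Selected edges have distinct heads and distinct tails, and by (i) the head of one is not the tail of another. An edge of $M$ that contains the tail of a selected edge is in $D$, and by (ii) so is one that contains its head. Hence $N$ is a matching. It avoids $S$: the edges of $M$ that meet $S$ are in $D$, the tails of selected edges are in $U$, and their heads satisfy (i). Also $|D|\le|V(M)\cap S|+|F|$, which gives the bound on $|N|$.

It remains to check that $H'$ is $(U\cup S)$-sparse. Each vertex gains at most one edge. A vertex that gains an outgoing edge is either in $S$, and had none before, or is in $U$, and has lost the one it had. The allowed degree at each vertex of $S$ rises by one. So we need only consider the degree of a full vertex $w\notin S$ that lies on an edge of $D$. Either $w$ is the tail of a selected edge, or (i) and (ii) hold and $f_w$ is selected. In both cases $w$ loses an edge.
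\end{proof}

Without the estimate on $|N_a|$, the next lemma is known. It is contained in an extension theorem of Peng and Wu (see \cite[Section~1]{CFS}), and by \cite[Theorem~1.5]{CFS} three extra colors suffice in place of five. We need the estimate, which is why we include a proof.

\begin{lemma}\label{lem:separate}
Let $M_1,\ldots,M_q$ be the classes of a proper edge coloring of $G$, and let $V_1,\ldots,V_q$ be disjoint sets of vertices. Then $G$ has a proper edge coloring with classes $N_1,\ldots,N_{q+5}$ such that, for each $a\le q$, the matching $N_a$ avoids $V_a$ and $|N_a|\ge|M_a|-|V(M_a)\cap V_a|$.
\end{lemma}

\begin{proof}
Start with $H$ edgeless. For $a=1,\ldots,q$ in turn, apply Lemma~\ref{lem:step} with $U=V_1\cup\cdots\cup V_{a-1}$, $S=V_a$ and $M=M_a$ to obtain $N_a$ and the next graph $H$. The last graph $H$ has maximum degree at most $5$. Its outdegrees are at most $1$, so each of its components has at most one cycle. Coloring the cycles with three colors and then working outward along the trees gives a proper edge $5$-coloring of $H$.
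\end{proof}

We next show that a frame yields an equitable total coloring unless some load is large.

\begin{lemma}\label{lem:frame}
Suppose that $G$ has a frame with $rp\ge\lambda$, where $p=\lfloor(m+\lambda)/k\rfloor$. If $G$ has no equitable total $k$-coloring, then there is an integer $x\ge1$ such that\\
(a) some main color has load $x+1$;\\
(b) $qx>rp-\lambda$;\\
(c) $r(p-x)<\lambda+jx$, where $j$ is the number of main colors with load greater than $x$.
\end{lemma}

\begin{proof}
For $1\le a\le k$, let $\beta_a$ and $t_a$ be the numbers of integers congruent to $a$ modulo $k$ in $\{1,\ldots,m+\lambda\}$ and in $\{1,\ldots,m+n\}$, respectively. Both sequences are balanced, and $\beta_k=p$. We try to build a total coloring with class sizes $t_1,\ldots,t_k$.

For each main color $a$ let $\eps_a=|M_a|-\beta_a$, and let $\eps=\min_a\eps_a$. Then
\begin{equation}\label{eq:eps}
\sum_{a\le q}\eps_a=\sum_{c>q}\beta_c-\lambda\ge rp-\lambda\ge0.
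\end{equation}
By Observation~\ref{obs:seq}, we have $\eps\ge0$ and $\eps_a\le\eps+1$ for all $a$. We aim for $\varphi_a$ edges of color $a$, where
\[
\varphi_a=\begin{cases}
\beta_a-\ell_a&\text{if $a$ is a main color that is not a partner,}\\
\beta_a-\ell_a+\eps&\text{if $a$ is the partner of a spare color,}\\
\beta_a-\eps&\text{if $a$ is a spare color.}
\end{cases}
\]
These $k$ numbers add up to $m$.

Apply Lemma~\ref{lem:separate} to the frame. By (F1), each main color $a$ receives a matching $N_a$ that avoids $V_a$ and satisfies
\begin{equation}\label{eq:loss}
|N_a|\ge|M_a|-\ell_a\ge\varphi_a.
\end{equation}
At most $\sum_{c>q}\varphi_c$ edges remain, and they can be properly colored with $5\le r$ colors. By Observation~\ref{obs:swap}(c), we may partition them into matchings $N_{q+1},\ldots,N_k$ of balanced sizes. Then $|N_c|\le\varphi_c$ for every spare color $c$, by Observation~\ref{obs:seq}.

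Call a main color $a$ \emph{large} if $|N_a|>\varphi_a$, and a spare color $c$ \emph{small} if $|N_c|<\varphi_c$. There is a large color if and only if there is a small one. While there is a large color, choose one, say $a$, of maximum load. If some small color $c$ has $|N_c|<|N_a|$, apply Observation~\ref{obs:swap}(b) to $N_a$ and $N_c$; otherwise stop. Throughout this process, $N_a$ avoids $V_a$ and $|N_a|\ge\varphi_a$ for all main colors, and $|N_c|\le\varphi_c$ for all spare colors.

Suppose first that no large color is left at the end, so that $|N_a|=\varphi_a$ for all $a$. The sets $V_a\cup N_a$ for $a\le q$ and $N_c$ for $c>q$ form a total coloring. By (F2), a main color $a$ that is not a partner is used exactly $t_a$ times. If $a$ is the partner of $c$, then $a$ and $c$ together are used $t_a+t_c$ times, and $c$ is used $\beta_c-\eps\le t_c\le t_a$ times. Since $V_a$ is independent and $N_a$ avoids it, the set $V_a\cup N_a\cup N_c$ induces a subgraph of $T(G)$ with maximum degree at most $2$. Repeated use of Observation~\ref{obs:swap}(a) in this subgraph brings the two classes to sizes $t_a$ and $t_c$. Doing this for every spare color gives an equitable total $k$-coloring, contrary to the hypothesis.

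So the process stops at a large color $a$. Let $x=\ell_a-1$, so that (a) holds. There is a small color, and every small color $c$ satisfies
\begin{equation}\label{eq:stuck}
\beta_a-x\le\varphi_a+1\le|N_a|\le|N_c|\le\varphi_c-1=\beta_c-\eps-1.
\end{equation}
As $\beta_a\ge\beta_c$, it follows that $x\ge\eps+1\ge1$. Now (b) follows from \eqref{eq:eps}, because $\sum_{b\le q}\eps_b<q(\eps+1)$.

To prove (c), we count the edges with spare colors. By \eqref{eq:stuck}, a small color $c$ has at least $p-x$ edges. A spare color $c'$ that is not small has $\varphi_{c'}\ge\varphi_c-1\ge p-x$ edges. Therefore
\[
r(p-x)\le\sum_{c>q}|N_c|=\sum_{b\le q}\bigl(|M_b|-|N_b|\bigr).
\]
The color $a$ was large all along, so no color $b$ with $\ell_b\le x$ was ever chosen. For such $b$ we still have $|M_b|-|N_b|\le\ell_b$, by \eqref{eq:loss}. Each of the other $j$ main colors $b$ satisfies
\[
|M_b|-|N_b|\le|M_b|-\varphi_b\le\ell_b+\eps_b\le\ell_b+x,
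\]
and the first inequality is strict for $b=a$. Since the loads add up to $\lambda$, this proves (c).
\end{proof}

\section{Equitable total coloring of graphs with large average degree}

When the average degree is large, we can take $L=V$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:dense}.}
Let $k$ be at least the stated bound, and suppose that $G$ has no equitable total $k$-coloring. Theorem~\ref{thm:HS} applied to $T(G)$ shows that $k\le2\Delta<2n$. Let $q=\Delta+1$ and $r=k-q$. Then $5\le r\le k/2$. Also $r(d-6)\ge4q$, that is, $r(d-2)\ge4k$.

By Vizing's theorem and Observation~\ref{obs:swap}(c), $G$ has a proper edge $q$-coloring with balanced class sizes. By Theorem~\ref{thm:HS}, it has an equitable proper vertex $q$-coloring. With $L=V$, these form a frame in which $\lambda=n$ and every load is at most $\lceil n/q\rceil$. Moreover,
\[
rp>\frac{r(m+n-k)}{k}>\frac{r(m-n)}{k}=\frac{rn(d-2)}{2k}\ge2n.
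\]
Hence Lemma~\ref{lem:frame} applies. Part (a) of the lemma gives $qx<n$, while part (b) gives $qx>n$, a contradiction.

If $d=\Delta\ge34$, then $4(\Delta+1)\le5(d-6)$, which gives the last assertion.\qed

\section{Equitable total coloring of general graphs}

For Theorem~\ref{thm:main} we need a frame in which $\lambda$ has order $m/k$, however large $n$ is. The vertices outside $L$ are supplied by the following lemma, in which $r$, $k$ and $q$ are as in Section~2.

\begin{lemma}\label{lem:greedy}
Let $M_1,\ldots,M_q$ be the classes of a proper edge coloring of $G$ with balanced sizes, and let
\begin{equation}\label{eq:lambda}
\lambda=\min\bigl\{n,\ 2\lceil m/q\rceil+\lfloor4m/k\rfloor\bigr\}.
\end{equation}
Then there are disjoint independent sets $I_1,\ldots,I_q$ such that $M_a$ avoids $I_a$, and $|I_a|$ is the number of integers $i$ with $m+\lambda<i\le m+n$ that belong to $a$.
\end{lemma}

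\begin{proof}
If $\lambda=n$, take all the sets empty. So let $\lambda<n$, and let $d_0\ge d_1\ge\cdots\ge d_{n-1}$ be the degrees of $G$, with $d_y=0$ for $y\ge n$. The function $y\mapsto d_{\lfloor y\rfloor}$ is non-increasing on $[0,\infty)$ and has integral $2m$. Hence
\begin{equation}\label{eq:degrees}
\sum_{h\ge1}d_{\lfloor hk/2\rfloor}\le\frac{4m}{k}.
\end{equation}

Start with empty sets. For $i=m+\lambda+1,\ldots,m+n$ in turn, we add one vertex to the set $I_a$ such that $i$ belongs to $a$. We show by induction that the vertex added at step $i$ can be chosen to have degree at most $d_{m+n-i}$.

The gaps between consecutive integers that belong to $a$ either all equal $k$, or alternate between $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. So, just before step $i$, the $h$th most recent vertex of $I_a$ was added no later than step $i-\lfloor hk/2\rfloor$. By induction, its degree is at most $d_{\lfloor hk/2\rfloor}$. By \eqref{eq:degrees}, at most $\lfloor4m/k\rfloor$ vertices have a neighbor in $I_a$. In addition, $M_a$ covers at most $2\lceil m/q\rceil$ vertices. This excludes at most $\lambda$ of the $\lambda+(m+n-i+1)$ unused vertices. Thus at least $m+n-i+1$ vertices may be added to $I_a$, and one of them has degree at most $d_{m+n-i}$.
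\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $(r,s)=(22,28)$ for part (a) and $(r,s)=(14,4)$ for part (b). Suppose that $G$ has no equitable total $k$-coloring for some $k\ge\Delta+r+s$. We may assume that $G$ has no isolated vertices, since these can be added one at a time to a smallest class.

By Theorem~\ref{thm:HS}, we have $k\le2\Delta$. Hence $k\ge100$ in part (a), while $k\ge600$ in part (b). In both cases $k\ge4r$, so $q=k-r$ satisfies
\[
q\ge\Delta+s\qquad\text{and}\qquad k/q\le4/3.
\]
Define $\lambda$ by \eqref{eq:lambda}, and let $p=\lfloor(m+\lambda)/k\rfloor$. Since $m<k(p+1)$,
\begin{equation}\label{eq:lambda-p}
\lambda\le2\left\lceil\frac{k(p+1)}{q}\right\rceil+4p+3\le\frac{20p}{3}+7.
\end{equation}

\begin{claim}\label{cl:p}
We have $p\ge1$, and hence $rp\ge\lambda$.
\end{claim}

\begin{proof}
Suppose that $m+\lambda<k$. Since $m\ge\Delta\ge k/2$ and $n>\Delta$, we have $\lambda\ge4$, and so $m\le k-5$. Any two vertices $u,v$ then satisfy $d(u)+d(v)\le m+1\le k-4$. Let $w$ be a vertex of degree $\Delta$. In $T(G)$, an edge $uv$ has degree $d(u)+d(v)$, and a vertex $v\ne w$ has degree $2d(v)\le d(v)+d(w)$. So every element other than $w$ has degree at most $k-4$.

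As there are no isolated vertices, $k<2\Delta+1\le m+n\le3m<3k$. Thus $t=\lfloor(m+n)/k\rfloor$ is $1$ or $2$. If $t=2$, then $m+n>2\Delta+1$, so some element other than $w$ is not adjacent to $w$ in $T(G)$. In either case $T(G)$ has an independent set $A$ of size $t$ that contains $w$. By Theorem~\ref{thm:HS}, $T(G)-A$ has an equitable proper $(k-1)$-coloring. Its classes have size $t$ or $t+1$, because $(k-1)t\le m+n-t\le(k-1)(t+1)$. Adding the class $A$ gives an equitable total $k$-coloring, a contradiction.

The second assertion follows from \eqref{eq:lambda-p}, since $r\ge14$.
\end{proof}

Take a proper edge $q$-coloring with balanced class sizes, and let $I_1,\ldots,I_q$ be given by Lemma~\ref{lem:greedy}. Let $L$ be the set of the $\lambda$ vertices outside these sets. As $q>\Delta$, there is a proper vertex coloring $V_1,\ldots,V_q$ with $I_a\subseteq V_a$ for all $a$, and every such coloring gives a frame. Choose one that minimizes $\sum_a\ell_a^2$. By Claim~\ref{cl:p}, Lemma~\ref{lem:frame} applies; let $x$ and $j$ be as in that lemma.

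Call a class $V_b$ \emph{light} if $\ell_b<x$. Call a vertex of $L$ \emph{blocked} if it has a neighbor in every light class, and let $K\le\lambda$ be the number of blocked vertices.

\begin{claim}\label{cl:K}
The following hold.\\
(1) $K\ge sx+1$;\\
(2) $r(p-x)\le\lambda+K-2$;\\
(3) $K(q-\lambda/x)\le m$.
\end{claim}

\begin{proof}
If $\ell_b>x$, then every vertex of $V_b\cap L$ is blocked. Otherwise we could move one of them to a light class, and the sum of the squared loads would decrease.

(1) Let $a$ be a color with load $x+1$, and let $v\in V_a\cap L$. Since $q\ge\Delta+s$, there are at least $s-1$ main colors $b\ne a$ such that $v$ has no neighbor in $V_b$. Each of them has $\ell_b\ge x$, because $v$ is blocked. If $\ell_b=x$, then moving $v$ to $V_b$ gives another minimizing coloring, with the same light classes, in which $b$ has load $x+1$. So all vertices of $V_b\cap L$ are blocked in this case too. Hence $K\ge(x+1)+(s-1)x$.

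(2) We have $K\ge j(x+1)\ge jx+1$, so this follows from Lemma~\ref{lem:frame}(c).

(3) At most $\lambda/x$ classes are not light. A blocked vertex does not lie in a light class, and it sends an edge to each of them. Counting these edges gives (3).
\end{proof}

We now finish part (a), where $r=22$ and $s=28$. By Claim~\ref{cl:K} and \eqref{eq:lambda-p},
\[
28x+1\le\lambda\le\frac{20p}{3}+7\qquad\text{and}\qquad22(p-x)\le2\lambda-2\le\frac{40p}{3}+12.
\]
These inequalities give
\[
\frac{42x-9}{10}\le p\le\frac{33x+18}{13}.
\]
Comparing the outer terms yields $216x\le297$, so $x=1$. But then $3<p<4$, which is impossible.

In part (b) we have $r=14$, $s=4$ and $k/q\le600/586<1.025$. The first inequality of \eqref{eq:lambda-p} now gives
\begin{equation}\label{eq:lambda-b}
\lambda<6.05(p+1)+1.
\end{equation}
If $p\ge15x$, then Claim~\ref{cl:K}(2) implies that $13p<14(p-x)\le2\lambda-2<12.1(p+1)$, which is false for $p\ge15$. Hence $p+1\le15x$, and $\lambda<92x$ by \eqref{eq:lambda-b}. It follows that $q-\lambda/x>k-106>4k/5$. By Claim~\ref{cl:K}(1) and (3),
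\[
5\le4x+1\le K<\frac54(p+1),
\]
so $p\ge4$. On the other hand, Claim~\ref{cl:K}(2) and \eqref{eq:lambda-b} give
\[
14p\le14x+\lambda+K-2\le\lambda+\frac92K-\frac{11}{2}<12(p+1)-4,
\]
so $p<4$. This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
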